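\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cB}{\mathcal{B}}

\title{On products of pairwise permutable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By It\^o's theorem, a product of two abelian subgroups is metabelian. We settle the solubility problem for more than two factors: a product of three pairwise permutable abelian subgroups need not be soluble, and the finite $p$-groups that are products of three pairwise permutable cyclic subgroups satisfy no common law. We then prove that a finite product of $n$ pairwise permutable abelian subgroups has Fitting length at most $n$, which is best possible, and that all insoluble linear examples with three factors arise from congruence subgroups of $\PGL_2$.
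\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context and motivation}

The theory of factorised groups asks how much of the structure of a group is determined by subgroups of which it is the product~\cite{AFG}. Its best known result is It\^o's theorem of 1955, according to which a group $G = AB$ with $A$ and $B$ abelian is metabelian~\cite{Ito}. The theorem needs no finiteness assumption, and a large part of the subject consists of attempts to extend it.

One way to do so is to increase the number of factors. Some compatibility between them is then required, since every finite group is a product of finitely many cyclic subgroups. The classical requirement is that the factors be \emph{pairwise permutable}, as the members of a Sylow system of a finite soluble group are. One thus considers groups
\[
G = A_1 A_2 \cdots A_n \, , \qquad A_i \text{ abelian} \, , \qquad A_i A_j = A_j A_i \, .
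\]
When the decomposition of each element is unique, this is the group-theoretic instance of an iterated distributive law in the sense of Cheng~\cite{Cheng}.

Such groups are known to be soluble under various finiteness conditions. Huppert proved that $G$ is supersoluble if the factors are finite and cyclic~\cite{Hup53}, and the theorem of Wielandt and Kegel shows that $G$ is soluble whenever it is finite~\cite{Kegel,Wie58}. Heineken and Lennox proved that $G$ is polycyclic if the factors are finitely generated~\cite{HL}, and Tomkinson that it is a soluble minimax group if the factors are minimax~\cite{Tom}. More recently, Amberg and Sysak showed that $G$ is locally supersoluble if the factors are periodic and locally cyclic~\cite{AS}.

These results leave open the two questions that It\^o's theorem raises most directly. Is $G$ always soluble? If $G$ is finite, is its derived length bounded in terms of $n$? As far as we are aware, neither has been decided for any $n \geq 3$.

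\subsection*{Main results}

We answer both questions in the negative for every $n \geq 3$, and then establish substitutes for It\^o's theorem for finite groups and for linear groups. Our results are as follows.

\begin{itemize}
\item Theorem~\ref{thm:insoluble} shows that a product of three pairwise permutable abelian subgroups can contain a non-abelian free group, and can be non-trivial and perfect. It also shows that the derived length is unbounded for finite $p$-groups with three cyclic factors.
\item Theorem~\ref{thm:fitting} shows that a finite product of $n$ pairwise permutable abelian subgroups has Fitting length at most $n$. This bound is attained for every $n$. For $n = 3$, the second derived subgroup is nilpotent.
\item Theorem~\ref{thm:linear} shows that a linear product of three pairwise permutable abelian subgroups is, modulo a soluble normal subgroup, a subdirect product of congruence subgroups of $\PGL_2$.
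\end{itemize}

The examples of Theorem~\ref{thm:insoluble} are the principal congruence subgroups of $\PGL_2(R)$ whose level lies in the Jacobson radical of $R$. They show in particular that `minimax' cannot be weakened to `of finite rank' in Tomkinson's solubility theorem, and that the groups in the theorem of Amberg and Sysak need not be soluble. The construction has several antecedents. The use of radical rings to produce factorised groups is due to Sysak (see~\cite[Chapter~6]{AFG}). The Lie algebra $\mathfrak{sl}_2$ has a basis any two members of which span a subalgebra, known as the equitable basis~\cite{BT}. Closest to our examples is the work of Quadrelli, Snopce and Vannacci on Galois cohomology~\cite{QSV}, where open subgroups of $\SL_2(\ZZ_p)$ appear among the three-generator pro-$p$ groups defined by one relation for each pair of generators.

Theorem~\ref{thm:fitting} identifies the Fitting length as the invariant that the number of factors controls. When the factors are the Sylow subgroups, the bound follows from Taunt's work on $A$-groups~\cite{Taunt}. Other bounds on the Fitting length, for factorisations by Hall subgroups, are given in~\cite{BJ,CJS}. We make no assumption on the orders of the factors or on their intersections. The proof uses a subnormality theorem of Maier and Wielandt to reduce statements about $n$ factors to statements about three of them.

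Theorem~\ref{thm:linear} is a converse to our construction, valid in every characteristic. It says that, among linear groups, the construction accounts for every failure of solubility with three factors. We do not prove a converse for arbitrary infinite groups (see Remark~\ref{rmk:open}).

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} collects the known results that we use. The examples are constructed in Section~\ref{sec:examples}. Section~\ref{sec:finite} treats finite groups and Section~\ref{sec:linear} linear groups. The last two sections are independent of each other.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Finite soluble groups}

We write $X^G$ for the normal closure of a subgroup $X$ in a group $G$. For a finite soluble group $G$, we write $F(G)$ for the Fitting subgroup, and $O_p(G)$ and $O_{p'}(G)$ for the largest normal $p$-subgroup and $p'$-subgroup. The lower Fitting series is defined by letting $R_0(G) = G$ and letting $R_{k+1}(G)$ be the smallest normal subgroup of $R_k(G)$ with nilpotent quotient. The \emph{Fitting length} $h(G)$ is the least $k$ such that $R_k(G) = 1$. If $X \leq G$, then $R_k(X) \leq R_k(G)$, and any epimorphism $G \to H$ maps $R_k(G)$ onto $R_k(H)$.

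A finite soluble group $G$ is \emph{primitive} if it has a minimal normal subgroup $V$ with $C_G(V) = V$. We call $V$ the \emph{socle} of $G$. The following facts about a finite soluble group $G$ are standard~\cite[Chapter~A]{DH}.

\begin{enumerate}[(S1)]
\item We have $C_G(F(G)) \leq F(G)$.
\item If $G$ is primitive, its socle $V$ is its only minimal normal subgroup and equals $F(G)$. If $p$ is the prime dividing $|V|$, then $O_p(G/V) = 1$, and $O_{p'}(X) = 1$ for every subgroup $X$ containing $V$.
\item A normal subgroup of $G$ is nilpotent if and only if its image in every primitive quotient of $G$ lies in the socle.
\end{enumerate}

\subsection*{Abelian factorisations}

It will be convenient to have a short name for the products under consideration.

\begin{defn}
An \emph{abelian factorisation of length $n$} of a group $G$ is a family of abelian subgroups $A_1, \ldots, A_n$ such that $G = A_1 \cdots A_n$ and $A_i A_j = A_j A_i$ for all $i, j$. It is \emph{exact} if the multiplication map $A_1 \times \cdots \times A_n \to G$ is bijective.
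\end{defn}

Factors are allowed to be trivial or repeated. The product of any subfamily of the factors is a subgroup, and we write $K_i$ for the product of all the factors other than~$A_i$. Every quotient of $G$ inherits an abelian factorisation of the same length.

\begin{theorem}[It\^o~\cite{Ito}]
\label{thm:ito}
Let $G = AB$, with $A$ and $B$ abelian. Then $G'$ is abelian. If $G$ is finite and non-trivial, then $A$ or $B$ contains a non-trivial normal subgroup of~$G$.
\end{theorem}

\begin{cor}
\label{cor:chief}
Let $G = AB$ be finite, with $A$ and $B$ abelian. Then each chief factor of $G$ is centralised by $A$ or by $B$.
\end{cor}

\begin{proof}
The chief factors below a normal subgroup $N \leq A$ are centralised by $A$, and similarly for $B$. Now apply induction to $G/N$ and use the Jordan--H\"older theorem.
\end{proof}

For a finite abelian group $A$, we write $A = A_p \times A_{p'}$ for its decomposition into a $p$-group and a $p'$-group.

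\begin{theorem}
\label{thm:known}
Let $G$ be a finite group.
\begin{enumerate}[(i)]
\item If $G$ has an abelian factorisation, then $G$ is soluble.
\item If $G = AB$, with $A$ and $B$ abelian, then $A_{p'} B_{p'}$ is a Hall $p'$-subgroup of $G$.
\item If $G = KL$ for subgroups $K$ and $L$, then a subgroup of $K \cap L$ that is subnormal in both $K$ and $L$ is subnormal in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is a case of the Wielandt--Kegel theorem. For (i) and (ii), see~\cite[Kapitel~VI, \S 4]{Hup67}. Part (iii) is due to Maier~\cite{Maier} and Wielandt~\cite{Wie81}.
\end{proof}

We will use part (iii) in the following form.

\begin{lemma}
\label{lem:local}
Let $A_1, \ldots, A_n$ be an abelian factorisation of a finite group $G$ and let $Y \leq A_i$.
\begin{enumerate}[(i)]
\item For every $j$, the subgroup $[Y, A_j]$ is abelian and normal in $A_i A_j$.
\item If $Y$ and all the $[Y, A_j]$ are $p$-groups, then $Y \leq O_p(G)$.
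\end{enumerate}
\end{lemma}

\begin{proof}
Since $A_i$ centralises $Y$, we have $[Y, A_j] = [Y, A_i A_j]$. This subgroup is normal in $A_i A_j$, and it is abelian by Theorem~\ref{thm:ito}. Under the hypothesis of (ii), the normal closure $Y [Y, A_j]$ of $Y$ in $A_i A_j$ is a $p$-group, so $Y$ is subnormal in $A_i A_j$. The subgroups $A_i A_1, \ldots, A_i A_n$ are pairwise permutable and have product $G$. Repeated use of Theorem~\ref{thm:known}(iii) shows that $Y$ is subnormal in $G$, and hence $Y \leq O_p(G)$.
\end{proof}

\section{Insoluble products}
\label{sec:examples}

In this section we show that It\^o's theorem fails for three factors, and therefore for any larger number.

\begin{theorem}
\label{thm:insoluble}
There are groups of each of the following kinds that have an exact abelian factorisation of length three.
\begin{enumerate}[(i)]
\item A subgroup of $\PGL_2(\QQ)$ containing a non-abelian free group.
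\item For every prime $p$ and every non-trivial element $w$ of a free group, a finite $p$-group in which $w$ is not a law, with cyclic factors.
\item An insoluble periodic group, with locally cyclic factors.
\item For every odd prime $p$, a non-trivial perfect locally finite $p$-group, with elementary abelian factors.
\end{enumerate}
\end{theorem}

All four parts rest on one construction. Let $R$ be a commutative ring with identity and put $\PGL_2(R) = \GL_2(R)/R^\times$. We call an ideal $J$ of $R$ \emph{quasi-regular} if $1 + J \subseteq R^\times$. In this case $1 + J$ is a subgroup of $R^\times$ and $1 + M_2(J)$ is a normal subgroup of $\GL_2(R)$.

\begin{defn}
For a quasi-regular ideal $J$ of $R$, the \emph{principal congruence subgroup} $\Gamma(J)$ is the image of $1 + M_2(J)$ in $\PGL_2(R)$.
\end{defn}

Since units of $R/J$ lift to units of $R$, this is also the kernel of $\PGL_2(R) \to \PGL_2(R/J)$. Consider the column vectors
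\begin{equation}
\label{equ:vectors}
v_1 = \begin{pmatrix} 1 \\ 0 \end{pmatrix} , \qquad
v_2 = \begin{pmatrix} 0 \\ 1 \end{pmatrix} , \qquad
v_3 = \begin{pmatrix} -1 \\ -1 \end{pmatrix} .
\end{equation}
Their sum is zero and any two of them form a basis of $R^2$. Let $\ell_i = R v_i$. For $\{i,j,k\} = \{1,2,3\}$, let $T_i(J)$ be the subgroup of $\Gamma(J)$ that fixes both $\ell_j$ and $\ell_k$.

\begin{prop}
\label{prop:gamma}
The subgroups $T_1(J)$, $T_2(J)$, $T_3(J)$ form an exact abelian factorisation of $\Gamma(J)$, and each of them is isomorphic to $1 + J$.
\end{prop}

\begin{proof}
Write $\Gamma = \Gamma(J)$ and $T_i = T_i(J)$, and let $\{i,j,k\} = \{1,2,3\}$. The group $1 + M_2(J)$ is unaffected by a change of basis. Working in the basis $v_j, v_k$, we see that every element of $T_i$ has a unique representative of the form
\begin{equation}
\label{equ:torus}
v_j \mapsto v_j \, , \qquad v_k \mapsto u v_k \, ,
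\end{equation}
with $u \in 1 + J$, and that every such $u$ occurs. Thus $T_i \cong 1 + J$.

The line $\ell_i$ is spanned by $v_j + v_k$, which an element of $1 + M_2(J)$ sends to $u' v_j + u'' v_k$ with $u', u'' \in 1 + J$. Together with~\eqref{equ:torus}, this shows that the $\Gamma$-orbit of $\ell_i$ is
\[
\{ \, R (v_j + u v_k) \mid u \in 1 + J \, \} \, .
\]
Distinct values of $u$ give distinct lines, so $T_i$ acts simply transitively on this orbit.

Let $H_i$ be the stabiliser of $\ell_i$ in $\Gamma$. It follows that, for any subgroup $X$ with $T_i \leq X \leq \Gamma$, multiplication is a bijection
\[
T_i \times (X \cap H_i) \to X \, .
\]
Take first $X = H_k$. Since $H_k \cap H_i = T_j$, we obtain a bijection $T_i \times T_j \to H_k$. In particular, $T_i T_j = H_k = T_j T_i$. Taking next $X = \Gamma$ and $i = 1$, we obtain a bijection $T_1 \times H_1 \to \Gamma$, and hence a bijection $T_1 \times T_2 \times T_3 \to \Gamma$.
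\end{proof}

For the next two proofs, we put
\[
e(x) = \begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix} , \qquad
f(x) = \begin{pmatrix} 1 & 0 \\ x & 1 \end{pmatrix} , \qquad
d(u) = \begin{pmatrix} u & 0 \\ 0 & 1 \end{pmatrix} .
\]

\begin{lemma}
\label{lem:perfect}
Let $J$ be a quasi-regular ideal such that $J = J^2$ and every element of $1 + J$ is a square in $1 + J$. Then $\Gamma(J)$ is perfect.
\end{lemma}

\begin{proof}
By Gaussian elimination, $\Gamma = \Gamma(J)$ is generated by the classes of $e(x)$, $f(x)$ and $d(u)$, for $x \in J$ and $u \in 1 + J$. We have
\[
d(u) \, e(x) \, d(u)^{-1} e(-x) = e((u-1)x) \, , \qquad
d(u)^{-1} f(x) \, d(u) f(-x) = f((u-1)x) \, .
\]
As $J = J^2$, the classes of $e(x)$ and $f(x)$ lie in $\Gamma'$ for all $x \in J$. For $x, y \in J$ and $u = 1 + xy$, the identity
\[
e(x) f(y) = f(u^{-1} y) \begin{pmatrix} u & 0 \\ 0 & u^{-1} \end{pmatrix} e(u^{-1} x)
\]
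shows that the class of $d(u^2)$ lies in $\Gamma'$. The elements $1 + xy$ generate $1 + J^2 = 1 + J$, because $1 + z + xy = (1+z)(1 + (1+z)^{-1} x y)$ for $z \in J$. By hypothesis, their squares then generate $1 + J$ as well. Hence $\Gamma' = \Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insoluble}]
By a theorem of Sanov~\cite{Sanov}, $e(2)$ and $f(2)$ freely generate a free subgroup of $\SL_2(\ZZ)$. For a prime $p$, the group $\Phi_p$ generated by $e(2p)$ and $f(2p)$ is therefore free of rank two. Its centre is trivial, so it contains no scalar matrix other than~$1$.

For (i), let $R$ be the localisation of $\ZZ$ at $p$ and $J = pR$. Then $\Phi_p$ embeds in $\Gamma(J) \leq \PGL_2(\QQ)$, and Proposition~\ref{prop:gamma} applies.

For (ii), note that $\Phi_p$ contains free groups of every finite rank, so $w$ takes a non-scalar value on $\Phi_p$. This value is non-scalar modulo $p^m$ for some $m \geq 2$. Let $R = \ZZ/p^m\ZZ$ and $J = 2pR$. Then $w$ is not a law of $\Gamma(J)$. The group $1 + J$ is a cyclic $p$-group (for $p = 2$ we have $J = 4R$), and so $\Gamma(J)$ has the required form by Proposition~\ref{prop:gamma}.

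For (iii), use (ii) to choose, for each prime $p$, a finite $p$-group $G_p$ of derived length at least $p$ with an exact factorisation by three pairwise permutable cyclic subgroups. The restricted direct product of the $G_p$ is periodic and insoluble. It has an exact abelian factorisation in which each of the three factors is a restricted direct product of cyclic groups of coprime orders, and is therefore locally cyclic.

For (iv), let $R_m$ be the commutative $\FF_p$-algebra with generators $x_s$, for $s \in \{0,1\}^m$, and relations $x_s^2 = 0$. The homomorphism $R_m \to R_{m+1}$ given by $x_s \mapsto x_{s0} x_{s1}$ sends distinct square-free monomials to distinct square-free monomials, so it is injective. Let $R$ be the union of the $R_m$ and let $J$ be the ideal generated by all the $x_s$. Then $J = J^2 \neq 0$ and $x^p = 0$ for all $x \in J$. Thus $J$ is quasi-regular and $1 + J$ is an elementary abelian $p$-group. As $p$ is odd, $\Gamma(J)$ is perfect by Lemma~\ref{lem:perfect}. It is the union of the images of the finite $p$-groups $1 + M_2(J \cap R_m)$, and Proposition~\ref{prop:gamma} completes the proof.
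\end{proof}

\begin{rmk}
Conditions under which some factor of a product of pairwise permutable nilpotent subgroups lies in a proper normal subgroup are studied in~\cite{AFG88}. In the group of part (iv), no factor does. Indeed, the quotient by the normal closure of a factor is perfect and, by Theorem~\ref{thm:ito}, metabelian.
\end{rmk}

\section{The Fitting length of finite products}
\label{sec:finite}

By Theorem~\ref{thm:insoluble}(ii), the length of an abelian factorisation does not bound the derived length of a finite group. We now show that it bounds the Fitting length.

\begin{theorem}
\label{thm:fitting}
Let $G$ be a finite group with an abelian factorisation of length $n$.
\begin{enumerate}[(i)]
\item We have $h(G) \leq n$.
\item If $n = 3$, then $G''$ is nilpotent.
\end{enumerate}
\end{theorem}

Part (ii) is contained in Corollary~\ref{cor:three} and part (i) in Proposition~\ref{prop:chain}. Both depend on locating the socle of a primitive group with respect to the factors. All groups in this section are finite, and they are soluble by Theorem~\ref{thm:known}(i).

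\begin{lemma}
\label{lem:split}
Let $A_1, \ldots, A_n$ be an abelian factorisation of a primitive group $G$ with socle $V$, and suppose that $V \not\leq K_i$. Then
\[
A_i \cap K_i = 1 \, , \qquad C_G(A_i) = A_i \, , \qquad V = (V \cap K_i) \times (V \cap A_i) \, .
\]
In particular, $V \cap A_i \neq 1$.
\end{lemma}

\begin{proof}
Write $A = A_i$ and $K = K_i$, and let $p$ be the prime dividing $|V|$. Since $V \not\leq K$, the action of $G$ on the cosets of $K$ is faithful. The abelian subgroup $A$ is transitive, so it is regular and self-centralising. This proves the first two assertions.

Let $Y = A \cap KV$. Then $KV = KY$, so that $|Y| = |V : V \cap K|$ is a power of $p$. It suffices to show that $Y \leq V$.

Let $j \neq i$. By Dedekind's law, $Y A_j = A A_j \cap KV$ is a subgroup, in which $A_j$ has index a power of $p$. By Lemma~\ref{lem:local}(i), the subgroup $[Y, A_j]_{p'}$ is normal in $A A_j$. It is a normal $p'$-subgroup of $Y A_j$, so it lies in $A_j$ and fixes the coset $K$. Being normalised by the transitive group $A$, it fixes every coset and is trivial. Thus $[Y, A_j]$ is a $p$-group for every $j$, and Lemma~\ref{lem:local}(ii) gives $Y \leq O_p(G) = V$.
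\end{proof}

We deal first with three factors.

\begin{prop}
\label{prop:three}
Let $A, B, C$ be an abelian factorisation of a primitive group $G$ with socle $V$. Then one of $A$, $B$, $C$ is contained in $V$.
\end{prop}

\begin{proof}
We claim that at least two of $AB$, $BC$, $AC$ contain $V$. If not, we can rename the factors so that $V \not\leq AB$ and $V \not\leq BC$. By Lemma~\ref{lem:split}, both $A$ and $C$ are self-centralising and $V \cap C \neq 1$. Choose a minimal normal subgroup $E$ of $AC$ inside $V \cap AC$. By Corollary~\ref{cor:chief}, it is centralised by $A$ or by $C$, so $E \leq A$ or $E \leq C$. Since $G = (AC)B$, the subgroup $V = E^G$ is generated by the conjugates of $E$ under $B$. Hence $V \leq AB$ or $V \leq BC$, a contradiction.

We may therefore assume that $V \leq AC$ and $V \leq BC$. Let $p$ be the prime dividing~$|V|$. By (S2), we have $O_{p'}(AC) = O_{p'}(BC) = 1$, so the abelian groups $(AC)'$ and $(BC)'$ are $p$-groups. This has two consequences. First, $C_p \leq V$ by Lemma~\ref{lem:local}(ii). Secondly, the $p'$-groups $A_{p'} C_{p'}$ and $B_{p'} C_{p'}$ given by Theorem~\ref{thm:known}(ii) are abelian, so that $C_{p'}$ centralises the Hall $p'$-subgroup $Q = A_{p'} B_{p'}$ of $AB$.

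Let bars denote images in $H = G/V$. Then $\bar{C}$ is a $p'$-group, central in $\bar{Q}\bar{C}$. As $H = (\bar{A}\bar{B})(\bar{Q}\bar{C})$, the index of $\bar{Q}\bar{C}$ in $H$ is a power of $p$. By (S2), $F(H)$ is a $p'$-group, so $F(H) \leq \bar{Q}\bar{C}$. Thus $\bar{C}$ centralises $F(H)$, and $\bar{C} \leq F(H)$ by (S1). Now $[\bar{C}, \bar{A}]$ and $[\bar{C}, \bar{B}]$ are $p$-subgroups of $F(H)$, hence trivial. Therefore $\bar{C}$ is central in $H$.

If $\bar{C} = 1$, we are done. Otherwise $C_V(C)$ is a normal subgroup of $G$ properly contained in $V$, so it is trivial. Since the action of $\bar{C}$ on $V$ is coprime, $C$ centralises no chief factor of $AC$ below $V$. By Corollary~\ref{cor:chief}, $A$ centralises all of them. As $\bar{A}$ acts faithfully on $V$, it is a $p$-group. The same holds for $\bar{B}$. Then $\bar{A}\bar{B}$ is a normal $p$-subgroup of $H$, so it is trivial and $A \leq V$.
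\end{proof}

\begin{cor}
\label{cor:three}
Let $A, B, C$ be an abelian factorisation of a finite group $G$. Then
\[
G'' \leq A^G \cap B^G \cap C^G \leq F(G) \, .
\]
\end{cor}

\begin{proof}
The quotient of $G$ by the normal closure of any one factor is metabelian by Theorem~\ref{thm:ito}, which gives the first inclusion. The second follows from (S3) and Proposition~\ref{prop:three}.
\end{proof}

Applying this corollary to triples of factors, we can strengthen Lemma~\ref{lem:split} for factorisations of any length.

\begin{prop}
\label{prop:socle}
Let $A_1, \ldots, A_n$ be an abelian factorisation of a primitive group $G$ with socle $V$. If $V \not\leq K_i$, then $A_i = V$.
\end{prop}

\begin{proof}
Write $A = A_i$, $K = K_i$ and $T = V \cap A$, and let $p$ be the prime dividing $|V|$. Choose a maximal proper $K$-invariant subgroup $W$ of $V$ containing $V \cap K$. By Lemma~\ref{lem:split}, we have $V = WT$. Let $Z = C_K(V/W)$. Then $Z$ is normal in $K$, and $O_p(K/Z) = 1$ because $K/Z$ acts faithfully and irreducibly on $V/W$. We record the following observation.
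\begin{equation}
\label{equ:observation}
\text{If } A \leq X \leq G \text{ and } Y \leq F(X) \cap K, \text{ then } YZ/Z \text{ is a $p$-group.}
\end{equation}
Indeed, the $p'$-elements of $F(X)$ centralise the normal $p$-subgroup $V \cap X$ of $X$, which contains $T$. Those that lie in $K$ therefore belong to $Z$.

For $l \neq i$, let $N_l$ be the intersection of $A_l$ with the normal closure of $A$ in $A A_l$. By Dedekind's law, this normal closure is $A N_l$. We claim that $N_l \leq Z$.

Corollary~\ref{cor:three}, for the factorisation $A, A_l, A_l$ of $A A_l$, gives $N_l \leq F(A A_l)$. For $j \neq i$, put $X = A A_l A_j$. Then
\[
[N_l, A_j] \leq A^X \cap A_l^X \cap A_j^X \leq F(X) \, ,
\]
by the same corollary. By~\eqref{equ:observation}, the images in $K/Z$ of $N_l$ and of all the $[N_l, A_j]$ with $j \neq i$ are $p$-groups. Lemma~\ref{lem:local}(ii), applied to $K/Z$, shows that the image of $N_l$ lies in $O_p(K/Z) = 1$. This proves the claim.

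For $x \in A_l$ with $l \neq i$, we now have $xA \subseteq A N_l \, x \subseteq A x Z$. Since $Z$ is normal in $K$, and $K$ is the product of these $A_l$, it follows that $xA \subseteq AxZ$ for every $x \in K$. As $G = AK$ and $A \cap K = 1$, the formula
\[
ax \mapsto xZ \qquad (a \in A, \ x \in K)
\]
therefore defines a homomorphism $G \to K/Z$. Its kernel $N = AZ$ is normal in $G$.

The group $A$ centralises $T$ and $Z$ centralises $V/W$, so $[T, N] \leq W$. Moreover, $[T, N]$ is normalised by $A$, while $W$ is normalised by $K$. Since $G = KA$, we obtain
\[
[T, N] \leq \bigcap_{a \in A} W^a = \bigcap_{g \in G} W^g = 1 \, .
\]
Hence the normal subgroup $C_V(N)$ of $G$ contains $T \neq 1$, and so equals $V$. Thus $A \leq N \leq C_G(V) = V$. Finally, $V \leq C_G(A) = A$ by Lemma~\ref{lem:split}.
\end{proof}

The bound on the Fitting length is proved by induction, in the following stronger form.

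\begin{prop}
\label{prop:chain}
Let $A_1, \ldots, A_n$ be an abelian factorisation of a finite group $G$ of Fitting length $h \geq 1$, and let $p$ be a prime dividing $|R_{h-1}(G)|$. Then there are distinct indices $i_1, \ldots, i_h$ such that
\[
p \ \text{ divides } \ |R_{k-1}(A_{i_1} \cdots A_{i_k})| \qquad \text{for } 1 \leq k \leq h \, .
\]
In particular, $h \leq n$.
\end{prop}

\begin{proof}
We use induction on $h$ and, for fixed $h$, on $n$. The case $h = 1$ holds because $|G|$ divides $|A_1| \cdots |A_n|$. Let $h \geq 2$. The induction hypothesis implies that
\begin{equation}
\label{equ:induction}
h(X) \leq h - 2 \ \text{ whenever $X$ has an abelian factorisation of length $h-2$} \, ,
\end{equation}
for otherwise $X/R_{h-1}(X)$ would have Fitting length $h - 1$ and too few factors.

It suffices to find the indices for a quotient of $G$ that satisfies the same hypotheses. Factoring out the $p'$-part of the nilpotent group $R_{h-1}(G)$, we may assume that $R_{h-1}(G)$ is a $p$-group. Since $R_{h-2}(G)$ is not nilpotent, (S2) and (S3) provide a primitive quotient in which its image is not nilpotent. We may thus assume that $G$ is primitive and that its socle is the $p$-group $V = R_{h-1}(G)$. If $h(K_i) = h$ for some~$i$, then $R_{h-1}(K_i)$ is a non-trivial subgroup of $V$, and the result follows by induction on~$n$. So we assume that $h(K_i) < h$ for all $i$.

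The group $G/V$ has Fitting length $h - 1$. Let $q$ be a prime dividing the order of its nilpotent normal subgroup $R_{h-2}(G/V)$. Then $q \neq p$ by (S2). By (S2) and Proposition~\ref{prop:socle},
\begin{equation}
\label{equ:criterion}
O_q(K_i) \neq 1 \quad \Longrightarrow \quad A_i = V \, .
\end{equation}
The induction hypothesis for $G/V$ gives distinct indices $j_1, \ldots, j_{h-1}$ such that the subgroups $L_k = A_{j_1} \cdots A_{j_k}$ satisfy
\begin{equation}
\label{equ:q}
q \ \text{ divides } \ |R_{k-1}(L_k)| \qquad \text{for } 1 \leq k \leq h - 1 \, .
\end{equation}

Suppose that these indices exhaust $\{1, \ldots, n\}$. Since $G$ is not abelian, we have $h \geq 3$. For $i = j_{h-1}$ we have $K_i = L_{h-2}$. By~\eqref{equ:induction} and~\eqref{equ:q}, the group $R_{h-3}(K_i)$ is nilpotent of order divisible by $q$. Hence $A_i = V$ by~\eqref{equ:criterion}. But then $G/V$ is a quotient of $K_i$ of Fitting length $h - 1$, which contradicts~\eqref{equ:induction}.

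There is therefore an index $i$ different from $j_1, \ldots, j_{h-1}$. The group $R_{h-2}(K_i)$ is nilpotent and contains $R_{h-2}(L_{h-1})$, so $A_i = V$ by~\eqref{equ:q} and~\eqref{equ:criterion}.

We check that the sequence $i, j_1, \ldots, j_{h-1}$ has the required property. For $k = 1$, this is clear. For $2 \leq k \leq h$, let $X = V L_{k-1}$. By~\eqref{equ:q}, the normal subgroup $R_{k-2}(X)$ contains an element $x$ of order $q$, and hence it contains $[V, x]$. Since $C_G(V) = V$ and the action of $x$ on $V$ is coprime, we have $[[V,x],x] = [V,x] \neq 1$. So $[V,x]$ has trivial image in every nilpotent quotient of $R_{k-2}(X)$. It follows that $[V,x] \leq R_{k-1}(X)$, and $p$ divides $|R_{k-1}(X)|$.
\end{proof}

With Corollary~\ref{cor:three} and Proposition~\ref{prop:chain}, Theorem~\ref{thm:fitting} is established.

\begin{rmk}
Suppose that a finite group $G$ has an abelian factorisation of length $n$, and let $q$ be a prime not dividing $|G|$. In the regular wreath product $(\ZZ/q\ZZ) \wr G$, the base group is the Fitting subgroup, and adjoining it to the factors gives an abelian factorisation of length $n + 1$. Iterating this from the trivial group shows that the bound in Theorem~\ref{thm:fitting}(i) is attained for every $n$. Applying it to the groups of Theorem~\ref{thm:insoluble}(ii) shows that Theorem~\ref{thm:fitting}(ii) has no analogue for $n \geq 4$, since the derived length of the quotient by the Fitting subgroup is then unbounded.
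\end{rmk}

\section{Linear products}
\label{sec:linear}

We return to three factors and determine how a linear product can fail to be soluble. Fix an algebraically closed field $\KK$, of any characteristic. For a subring $R$ of $\KK$, we regard $\PGL_2(R)$ as a subgroup of $\PGL_2(\KK)$. Topological terms refer to the Zariski topology, and we use the basic structure theory of linear algebraic groups~\cite{Hum}.

\begin{theorem}
\label{thm:linear}
Let $G \leq \GL_d(\KK)$ have an abelian factorisation of length three. Then there are an integer $m \geq 0$ and a homomorphism
\[
(\pi_1, \ldots, \pi_m) \colon G \to \PGL_2(\KK)^m
\]
with soluble kernel and the following property. For each $s$, there are a subring $R_s$ of $\KK$ and a non-zero quasi-regular ideal $J_s$ of $R_s$ such that
\[
\Gamma(J_s) \leq \pi_s(G) \leq \PGL_2(R_s) \, ,
\]
and $\pi_s(G)/\Gamma(J_s)$ is soluble of derived length at most $4$. The group $G$ is soluble if and only if $m = 0$.
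\end{theorem}

We begin with two lemmas on algebraic groups. The identity component of an algebraic group $\bG$ is written $\bG^\circ$, and its \emph{flag variety} is the variety of its Borel subgroups.

\begin{lemma}
\label{lem:dense}
Let $A, B, C$ be an abelian factorisation of a dense subgroup of a linear algebraic group $\bG$, and let $\bA$ and $\bM$ be the closures of $A$ and $BC$. Then $\dim \bA + \dim \bM \geq \dim \bG$, and $\bA^\circ$ has a dense orbit on the flag variety of $\bG$.
\end{lemma}

\begin{proof}
The dense set $\bA \bM$ is a finite union of two-sided translates of $\bA^\circ \bM^\circ$. Hence $\bA^\circ \bM^\circ$ is dense in $\bG^\circ$, which gives the inequality. By Theorem~\ref{thm:ito}, $\bM$ is metabelian, so $\bM^\circ$ fixes a point $y$ of the flag variety. Then $\bA^\circ y = \bA^\circ \bM^\circ y$ is dense in $\bG^\circ y$, which is the whole flag variety.
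\end{proof}

\begin{lemma}
\label{lem:rank}
If a closed connected abelian subgroup of a simple algebraic group has a dense orbit on the flag variety, then the simple group has rank one.
\end{lemma}

\begin{proof}
Suppose that the rank is $r \geq 2$, and let $\nu$ be the number of positive roots, which is the dimension of the flag variety. Write the subgroup as $S \times U$, with $S$ a torus and $U$ connected unipotent. Then $\dim S + \dim U \geq \nu$.

The centraliser of $S$ is a Levi subgroup. For a suitable base, its root system is spanned by $r'$ of the simple roots, and has $\nu'$ positive roots, say. This Levi subgroup contains $U$ and has $S$ in its centre, so $\dim S \leq r - r'$ and $\dim U \leq \nu'$.

If $r' < r$, then neither the remaining $r - r'$ simple roots nor the highest root belong to the Levi subgroup. The highest root is not simple, so $\nu > \nu' + r - r'$, a contradiction. If $r' = r$, then $S = 1$ and $\dim U = \nu$, so $U$ is a maximal connected unipotent subgroup. Such a subgroup is not abelian, because the root subgroups of two adjacent simple roots do not commute in any characteristic. This is again a contradiction.
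\end{proof}

The next proposition recovers the ring and the ideal from the factorisation.

\begin{prop}
\label{prop:pgl}
Let $A_1, A_2, A_3$ be an abelian factorisation of a dense subgroup $G$ of $\PGL_2(\KK)$. After a conjugation, there are a subring $R$ of $\KK$ and a non-zero quasi-regular ideal $J$ of $R$ such that
\[
T_i(J) \leq A_i \quad (i = 1,2,3) \, , \qquad G^{(4)} \leq \Gamma(J) \leq G \leq \PGL_2(R) \, .
\]
\end{prop}

\begin{proof}
Throughout, $\{i,j,k\} = \{1,2,3\}$. Closed abelian subgroups of $\PGL_2(\KK)$ have dimension at most one. By Lemma~\ref{lem:dense}, the closure of $A_j A_k$ has dimension at least two. Being soluble, it is a Borel subgroup, and so it fixes a point of $\PP^1(\KK)$. The three points obtained in this way are distinct, since $G$ has no fixed point. After a conjugation, we may assume that $A_j A_k$ fixes $\KK v_i$, with $v_i$ as in~\eqref{equ:vectors}.

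Now $A_i$ fixes $\KK v_j$ and $\KK v_k$, so it consists of the classes of the maps~\eqref{equ:torus} for $u$ in a subgroup $\Lambda_i$ of $\KK^\times$. Exchanging $j$ and $k$ replaces $u$ by $u^{-1}$ and does not change $\Lambda_i$. Each $\Lambda_i$ is non-trivial, as $G$ is not metabelian.

Let $R$ be the subring generated by $\Lambda_1$, $\Lambda_2$ and $\Lambda_3$, so that $G \leq \PGL_2(R)$. Let $I_i$ be the ideal of $R$ generated by the elements $u - 1$ with $u \in \Lambda_i$, and put
\[
J = I_1 I_2 I_3 \neq 0 \, .
\]
Let $U_{ij}$ be the additive group generated by the elements $u' w' (u-1)(w-1)$, for $u, u' \in \Lambda_i$ and $w, w' \in \Lambda_j$. We claim that
\begin{equation}
\label{equ:translations}
1 + U_{ij} \subseteq \Lambda_i \, .
\end{equation}
To see this, give the point $\KK(v_j + z v_k)$ the coordinate $z$. Then $A_i$ and $A_j$ consist of the affine maps
\[
a_u(z) = uz \quad (u \in \Lambda_i) \, , \qquad b_w(z) = 1 + w(z - 1) \quad (w \in \Lambda_j) \, .
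\]
The commutator $a_u b_w (b_w a_u)^{-1}$ is the translation by $-(u-1)(w-1)$. Conjugating by $a_{u'} b_{w'}$ multiplies the amount of a translation by $u'w'$. Thus the group $A_i A_j$ contains the translations by all elements of $U_{ij}$. Since $A_j$ fixes $1$, the orbit of $1$ under $A_i A_j$ is~$\Lambda_i$. This proves~\eqref{equ:translations}.

The ideal $J$ is additively generated by the products $y_1 y_2 y_3$, where $y_l = u'_l (u_l - 1)$ with $u_l, u'_l \in \Lambda_l$. By~\eqref{equ:translations}, we have $y_i y_j = u - 1$ for some $u \in \Lambda_i$, and hence $y_i y_j y_k \in U_{ik}$. So $J \subseteq U_{ik}$, and a second use of~\eqref{equ:translations} gives
\[
1 + J \subseteq \Lambda_i \subseteq R^\times \, .
\]
Therefore $J$ is quasi-regular and $T_i(J) \leq A_i$. By Proposition~\ref{prop:gamma}, $\Gamma(J) \leq G$.

Finally, $A_i$ has trivial image in $\PGL_2(R/I_i)$, so the image of $G$ there is metabelian. Hence the elements of $G''$ are represented by matrices in $\GL_2(R)$ that are scalar modulo $I = I_1 \cap I_2 \cap I_3$. Two matrices that are scalar modulo an ideal commute modulo its square. So the elements of $G^{(3)}$ are scalar modulo $I^2$, and those of $G^{(4)}$ are scalar modulo $I^4 \subseteq J$.
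\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $A, B, C$ be the factors, let $\bG$ and $\bA$ be the closures of $G$ and $A$, and let $\cB$ be the flag variety of $\bG$. The group $\bG$ acts on $\cB$ by conjugation. The kernel of this action meets $\bG^\circ$ in a subgroup of a Borel subgroup. The finite group $\bG/\bG^\circ$ is a quotient of $G$, so it is soluble by Theorem~\ref{thm:known}(i). Hence the kernel is soluble.

The variety $\cB$ is the product of the flag varieties of the simple factors of the adjoint semisimple quotient of $\bG^\circ$. By Lemmas~\ref{lem:dense} and~\ref{lem:rank}, all these factors have rank one. If there are $m$ of them, then $\cB \cong (\PP^1)^m$, and the action gives a homomorphism
\[
\pi \colon \bG \to \mathrm{Aut}(\cB) = \PGL_2(\KK) \wr S_m
\]
that maps $\bG^\circ$ onto the base group $\PGL_2(\KK)^m$.

We show that $\pi(G)$ lies in the base group. The group $D = \pi(\bA^\circ)$ has a dense orbit on $\cB$, so $\dim D \geq m$. Its projections $D_1, \ldots, D_m$ to the factors are closed, connected and abelian, and so have dimension at most one. It follows that $D = D_1 \times \cdots \times D_m$, with every $D_s$ non-trivial. Since $\pi(A)$ centralises $D$, it normalises each factor of the base group, and therefore lies in the base group. The same argument applies to $B$ and~$C$.

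Let $\pi_1, \ldots, \pi_m$ be the components of the restriction of $\pi$ to $G$. As $G \cap \bG^\circ$ is dense in $\bG^\circ$, each $\pi_s(G)$ is dense in $\PGL_2(\KK)$, and in particular is insoluble. We conclude by composing each $\pi_s$ with the conjugation provided by Proposition~\ref{prop:pgl}.
\end{proof}

The theorem yields a solubility criterion involving only one of the factors. By Theorem~\ref{thm:insoluble}(iii), it fails for groups that are not linear.

\begin{cor}
Let $A, B, C$ be an abelian factorisation of a linear group $G$. If $A$ has finite torsion-free rank, then $G$ is soluble.
\end{cor}

\begin{proof}
Suppose that $G$ is insoluble. By the preceding proof and Proposition~\ref{prop:pgl}, a quotient of $A$ contains a copy of $1 + J$, where $J$ is a non-zero quasi-regular ideal of a domain. We show that $1 + J$ has infinite torsion-free rank.

Let $0 \neq x \in J$. The element $x$ is not algebraic over a finite field, for then $-1 \in J$. If $x$ is algebraic over $\QQ$, then $J$ contains a positive integer, and we replace $x$ by it. Thus $x$ is either a positive integer or transcendental over the prime field. In both cases the subring generated by $x$ is a unique factorisation domain. The elements of $1 + J$ defined by $a_1 = 1 + x$ and $a_{r+1} = 1 + x a_1 \cdots a_r$ are pairwise coprime non-units of this subring, so they are multiplicatively independent.
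\end{proof}

\begin{rmk}
\label{rmk:open}
Theorem~\ref{thm:linear} suggests the following question. Does every group with an abelian factorisation of length three have a soluble normal subgroup whose quotient embeds in $\PGL_2(R)$ for some commutative ring $R$? Our reduction to $\PGL_2$ counts dimensions, and so it does not apply to arbitrary groups. We leave this question open.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AFG88}
B.~Amberg, S.~Franciosi, and F.~de Giovanni.
\newblock On normal subgroups of products of nilpotent groups.
\newblock {\em Journal of the Australian Mathematical Society, Series A}, 44:275--286, 1988.

\bibitem{AFG}
B.~Amberg, S.~Franciosi, and F.~de Giovanni.
\newblock {\em Products of Groups}.
\newblock Clarendon Press, 1992.

\bibitem{AS}
B.~Amberg and Ya.~Sysak.
\newblock Products of locally cyclic groups.
\newblock {\em Archiv der Mathematik}, 117:19--28, 2021.

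\bibitem{BT}
G.~Benkart and P.~Terwilliger.
\newblock The equitable basis for $\mathfrak{sl}_2$.
\newblock {\em Mathematische Zeitschrift}, 268:535--557, 2011.

\bibitem{BJ}
G.~Busetto and E.~Jabara.
\newblock On the Fitting length of finite soluble groups I: Hall subgroups.
\newblock arXiv:1507.07663, 2015.

\bibitem{CJS}
C.~Casolo, E.~Jabara, and P.~Spiga.
\newblock On the Fitting height of soluble groups admitting a coprime factorisation.
\newblock arXiv:1311.4314, 2013.

\bibitem{Cheng}
E.~Cheng.
\newblock Iterated distributive laws.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical Society}, 150:459--487, 2011.

\bibitem{DH}
K.~Doerk and T.~Hawkes.
\newblock {\em Finite Soluble Groups}.
\newblock De Gruyter, 1992.

\bibitem{HL}
H.~Heineken and J.~C. Lennox.
\newblock A note on products of abelian groups.
\newblock {\em Archiv der Mathematik}, 41:498--501, 1983.

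\bibitem{Hum}
J.~E. Humphreys.
\newblock {\em Linear Algebraic Groups}.
\newblock Springer, 1975.

\bibitem{Hup53}
B.~Huppert.
\newblock \"Uber das Produkt von paarweise vertauschbaren zyklischen Gruppen.
\newblock {\em Mathematische Zeitschrift}, 58:243--264, 1953.

\bibitem{Hup67}
B.~Huppert.
\newblock {\em Endliche Gruppen I}.
\newblock Springer, 1967.

\bibitem{Ito}
N.~It\^o.
\newblock \"Uber das Produkt von zwei abelschen Gruppen.
\newblock {\em Mathematische Zeitschrift}, 62:400--401, 1955.

\bibitem{Kegel}
O.~H. Kegel.
\newblock Produkte nilpotenter Gruppen.
\newblock {\em Archiv der Mathematik}, 12:90--93, 1961.

\bibitem{Maier}
R.~Maier.
\newblock Um problema da teoria dos subgrupos subnormais.
\newblock {\em Boletim da Sociedade Brasileira de Matem\'atica}, 8:127--130, 1977.

\bibitem{QSV}
C.~Quadrelli, I.~Snopce, and M.~Vannacci.
\newblock On pro-$p$ groups with quadratic cohomology.
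\newblock {\em Journal of Algebra}, 612:636--690, 2022.

\bibitem{Sanov}
I.~N. Sanov.
\newblock A property of a representation of a free group.
\newblock {\em Doklady Akademii Nauk SSSR}, 57:657--659, 1947.

\bibitem{Taunt}
D.~R. Taunt.
\newblock On $A$-groups.
\newblock {\em Proceedings of the Cambridge Philosophical Society}, 45:24--42, 1949.

\bibitem{Tom}
M.~J. Tomkinson.
\newblock Products of abelian subgroups.
\newblock {\em Archiv der Mathematik}, 47:107--112, 1986.

\bibitem{Wie58}
H.~Wielandt.
\newblock \"Uber Produkte von nilpotenten Gruppen.
\newblock {\em Illinois Journal of Mathematics}, 2:611--618, 1958.

\bibitem{Wie81}
H.~Wielandt.
\newblock Subnormalit\"at in faktorisierten endlichen Gruppen.
\newblock {\em Journal of Algebra}, 69:305--311, 1981.

\end{thebibliography}

\end{document}
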